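\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Giant Helium Trimers Bound by a Shared Excitation \\of Ultracold Metastable Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We predict purely long-range molecules made of two $2^3S_1$ helium atoms
and one $2^3P_0$ atom. The resonant dipole interaction is treated to second
order in its ratio to the fine structure, with all 27 electronic channels,
the nuclear motion and Bose symmetry included. We prove that this
Hamiltonian has bound levels with $J=0$, 2, 4 and 6. The lowest lies at
least 280 MHz below the threshold for breakup into a giant $0_u^+$ dimer
and an atom. A perturbative estimate of the higher orders, which reproduces
the known dimer level to 1\%, reduces this margin to about 230 MHz. The
variational state is bent, with bonds of about 230 $a_0$ and end atoms
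400 $a_0$ apart. Its $J=2$ level should give a photoassociation line about
1.6 GHz or more to the red of the atomic $2^3S_1-2^3P_0$ line.
\end{abstract}

\pacs{34.20.Cf, 32.80.Pj, 31.15.xt}
\maketitle

A purely long-range molecule owes both its attraction and its inner wall to
the competition between the resonant dipole interaction and the atomic fine
structure \cite{Stwalley,MovrePichler}. L\'eonard {\it et al.} produced such
molecules by photoassociation (PA) of metastable $^4$He, and identified five
levels in a $0_u^+$ well below the $2^3S_1+2^3P_0$ asymptote
\cite{Leonard03,Leonard04}. The two-atom problem has since been treated by
full multichannel methods \cite{Venturi,Cocks}. These place the deepest
level (v=0, $J=1$) at $-1418.1$ MHz, in agreement with later measurements
\cite{Kim}, and this level has served in a precise determination of the
scattering length \cite{Moal}. For three helium atoms, long-range
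interaction coefficients are available without fine structure \cite{Yan},
but to our knowledge no purely long-range level has been predicted.

This letter shows that the forces which hold the giant dimer together also
bind a third atom. For the Hamiltonian $H$ of Eq.~(\ref{H}) below, we prove
that the three-atom continuum begins at an energy $E_{\rm th}$, and that
there are levels $E_J$ of total angular momentum $J=0,2,4,6$, with
\begin{equation}
\begin{split}
E_{\rm th}&\geqslant-1526\ {\rm MHz},\\
E_J&\leqslant\left[-1810+6J(J+1)\right]\ {\rm MHz}.
\end{split}
\label{main}
\end{equation}
All four levels therefore lie below the continuum. The proof requires only
elementary integrals. We then estimate the terms that $H$ leaves out. That
last step is a perturbative calculation and not a bound.

The present problem differs from earlier work on long-range trimers.
Kiffner {\it et al.} found that avoided crossings of the same kind create
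local minima in the potential surfaces of three Rydberg atoms
\cite{Kiffner13,Kiffner14}. For helium a local minimum would not be enough.
Zero-point motion takes up a third of the well depth already in the dimer,
and a dimer plus a free atom can be reached on the same surface. Three-body
states have also been calculated for microwave-shielded molecules
\cite{Hexatomic,Singh}, whose pair potential has a repulsive core arising
from second-order dipole coupling \cite{Deng}. We use a reduction of that
type. Here, however, no external field is applied, and the forces are not
pairwise additive, because one excitation is shared by all three atoms.

We give energies in MHz, measured from the $2^3S_1+2^3S_1+2^3P_0$ asymptote,
and lengths in units of $L=200\;a_0$. The spin of each atom and the orbital
of the excited atom are treated as Cartesian vectors. The $2^3P_0$ state is
the orbital-spin tensor $3^{-1/2}\sum_k\bm e_k\otimes\bm e_k$. The $2^3P_1$
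and $2^3P_2$ states are the antisymmetric and the traceless symmetric
tensors, and lie lower by $\Delta_1=29617$ and $\Delta_2=31908$. Let $P$,
$Q_1$ and $Q_2$ project on these three levels. The dipole interaction $V$
moves the excitation from atom $a$ to atom $b$, leaves all spins unchanged,
and multiplies the orbital vector by $uM_{ab}$, where
\[
M_{ab}=r_{ab}^{-3}\,(1-3\,\bm n_{ab}\bm n_{ab})
\]
and $\bm n_{ab}$ is the direction of the pair. With $C_3=6.405$ a.u.
\cite{Leonard04}, $u=C_3/L^3=5267.9$. The kinetic energy $T$ has the scale
$\eta=\hbar^2/mL^2=22.545$. To second order in $V$, the $3\times9$ channels
of the $2^3P_0$ asymptote are governed by
\begin{equation}
\begin{split}
H&=T+H_1+H_2,\qquad H_1=PVP,\\
H_2&=PV\left(Q_1/\Delta_1+Q_2/\Delta_2\right)VP .
\end{split}
\label{H}
\end{equation}
Since $2^3P_0$ is the highest level, $H_2$ is positive and supplies the
inner wall.

The matrix elements follow by contracting indices. Under $H_1$ the
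excitation passes from $a$ to $b$, while the spin $\bm s$ of $b$ reappears
on $a$ as $(u/3)M_{ab}\bm s$. For $H_2$ we put $w_j=u^2/\Delta_j$ and write
\[
w_1Q_1+w_2Q_2=w_+-w_-X-w_2P,
\]
where $X$ exchanges orbital and spin, $w_\pm=(w_1\pm w_2)/2$, and
numerically $w_+=903.3$, $w_-=33.6$, $w_2=869.7$. The path $a\to b\to a$
acts on the spin of $b$ as
\begin{equation}
2w_+r_{ab}^{-6}-\tfrac13\,w\,M_{ab}^2,\qquad w=w_-+\tfrac13w_2 .
\label{return}
\end{equation}
This equals $Br_{ab}^{-6}$ for a spin along the bond and $B'r_{ab}^{-6}$ for
a spin across it, with $B=2w_+-4w/3=1375.3$ and $B'=1698.8$. The path
$a\to b\to c$ is a three-body force, with amplitude
\begin{equation}
\begin{split}
\tfrac13\big[&w_+(\bm p\cdot\bm q)(\bm\sigma\cdot\bm\sigma')
-w_-(\bm p\cdot\bm\sigma')(\bm q\cdot\bm\sigma)\\
&-\tfrac13w_2(\bm p\cdot\bm\sigma)(\bm q\cdot\bm\sigma')\big].
\end{split}
\label{three}
\end{equation}
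Here $\bm\sigma$ and $\bm\sigma'$ are the initial and final spins of $b$,
$\bm p=M_{ab}\bm s'$ with $\bm s'$ the final spin of $a$, and
$\bm q=M_{bc}\bm s$ with $\bm s$ the initial spin of $c$.

We first locate the continuum. The operator $H$ is bounded below, and its
coupling to a distant atom is relatively small \footnote{Let $A$ and $A'$ be
the amplitudes for the excitation to be on the two atoms other than $b$. The
part of $V\psi$ excited at $b$ is pure $2^3P_0$ only if
$M_{pk}A_{sl}+M'_{pl}A'_{sk}=\delta_{ps}K_{kl}$ for some $K$. Apply $M^{-1}$
to the index $k$ and $M'^{-1}$ to $l$. Taking $p=s\neq k,l$ gives $K=0$.
Taking $p=k\neq l$ then gives $A=0$, and likewise $A'=0$. The bond
directions range over a compact set, so
$\psi^\dagger H_2\psi\geqslant\kappa\sum_{a\neq b}r_{ab}^{-6}|\psi_a|^2$
with a fixed $\kappa>0$. This controls $H_1$ at short range. It also
controls the terms (\ref{three}) that contain one long bond.}. The standard
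localization argument of the HVZ theorem \cite{Cycon} therefore applies:
below the lowest energy of a pair plus a free atom, the spectrum consists of
discrete bound states. Two $2^3S_1$ atoms do not interact in Eq.~(\ref{H}),
so we need a lower bound for the $2^3S_1+2^3P_0$ pair.

Such a pair is described by the spin vector $\bm\phi(\bm r)$ of the $2^3S_1$
atom. By Bose symmetry, $H_1$ acts as $\pm(u/3)M$ on even and odd functions
$\bm\phi$. For odd functions the potential is everywhere above
$-u^2/36B'=-454$. Even functions have a longitudinal ($0_u^+$) component
only for odd $J$. If $\phi_\parallel$ and $\phi_\perp$ are the two radial
amplitudes and $j=J(J+1)\geqslant2$, the squared nuclear angular momentum
is the quadratic form
\[
(j+2)\phi_\parallel^2-4\sqrt j\,\phi_\parallel\phi_\perp+j\phi_\perp^2
\geqslant3.9\,\phi_\parallel^2-80\,\phi_\perp^2 .
\]
We have used $4\sqrt j\,|\phi_\parallel\phi_\perp|\leqslant
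j\phi_\parallel^2/20+80\phi_\perp^2$. The channels are now decoupled. With
$y=1/r$, the transverse potential exceeds $uy^3/3-80\eta y^2>-283$. The
longitudinal operator is
\[
-\eta\,d^2/dr^2+3.9\,\eta y^2-\tfrac23uy^3+By^6 .
\]
For any real $\omega(r)$, expanding $\int(\phi'-\omega\phi)^2\geqslant0$
gives $-d^2/dr^2\geqslant-\omega'-\omega^2$, which is Barta's inequality
\cite{Barta}. The choice $\omega=7.8\,(y^3-1)$ bounds the operator from
below by
\[
527.5\,y^4-768.7\,y^3+87.9\,y^2-1371.7 .
\]
The minimum of this polynomial, at $y=1.010$, is $-1525.1$. This proves the
first line of Eq.~(\ref{main}).

The binding of a third atom can be understood as follows. Place atom 0 at an
apex, with atoms 1 and 2 at $r_1\bm n_1$ and $r_2\bm n_2$. Let
$t=-\bm n_1\cdot\bm n_2$, so that $t=1$ for a linear molecule. Define three
electronic states, labeled by the excited atom:
\begin{align*}
|0\rangle:&\quad\text{spin $\bm n_1$ on atom 1, spin $\bm n_2$ on atom 2},\\
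|1\rangle:&\quad\text{spin $\bm n_1$ on atom 0, spin $\bm n_2$ on atom 2},\\
|2\rangle:&\quad\text{spin $\bm n_1$ on atom 1, spin $\bm n_2$ on atom 0}.
\end{align*}
Each spin moves along its own bond, so both bonds keep the full $0_u^+$
coupling at every apex angle. Sharing the excitation between two equal bonds
multiplies the attraction by $\sqrt2$. The repulsion grows as well, but
bending weakens it, since Eq.~(\ref{three}) gives
$\frac43w_2(t^2-\frac13)(r_1r_2)^{-3}$ for the path $1\to0\to2$. If the
third side of the triangle is ignored and $\Delta_1=\Delta_2=\Delta$, the
resulting well depth is at least $2\Delta/(19+6t^2)$, against $\Delta/14$
for the dimer. It remains to show that this gain survives the added
zero-point motion and the third side, whose length we call $r_3$.

We use the coordinates $t$, $y=(r_1r_2)^{-1/2}$, $\xi=-\ln y$ and
$\delta=\ln(r_1/r_2)$, with volume element $y^{-6}d\xi\,d\delta\,dt$.
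Writing $\chi=\cosh\delta$, we have $r_3^2=2(\chi+t)/y^2$. The trial state
is $\Psi=F\psi$, where
\begin{equation}
\begin{split}
\psi&=\alpha|0\rangle+\beta\left(|1\rangle+|2\rangle\right),\qquad
\alpha^2=\tfrac37,\quad\beta^2=\tfrac27,\\
F&=y^{53}e^{-56y}\,h(\delta)\,g(t),\\
h&=\cos^2(\pi\delta/2\delta_0),\qquad g=(1+5t)(8-5t).
\end{split}
\label{trial}
\end{equation}
We take $\delta_0=\ln\frac52$, and set $F=0$ unless $|\delta|<\delta_0$ and
$t>-\frac15$. This state has $J=0$ and odd parity, and it is symmetric in
atoms 1 and 2. Wherever $F\neq0$, $r_3$ is the longest side, because
$r_3^2-r_{1,2}^2=r_1r_2(e^{\mp\delta}+2t)>0$. The three copies of $\Psi$
obtained by changing the apex atom thus have disjoint supports. Their sum is
Bose symmetric and has the same mean energy as $\Psi$.

The variables $y$, $\delta$ and $t$ are independent in this state. The first
has a gamma distribution, with
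$\langle y^p\rangle=100\cdot101\cdots(99+p)/112^p$. For $p=2$, 3 and 6 this
gives 0.80517, 0.73328 and 0.58705. For the second,
\begin{equation}
\langle\cosh p\delta\rangle=
\frac{\sinh(p\delta_0)/p\delta_0}{(1+z^2)(1+z^2/4)},\qquad
z=\frac{p\delta_0}{\pi},
\label{cosh}
\end{equation}
which equals 1.03409, 1.07813 and 1.34555 for $p=1$, $\frac32$ and 3. The
angular averages are
\begin{gather*}
\langle t\rangle=\tfrac{23}{40},\qquad
\langle t^2\rangle=\tfrac{279}{700},\qquad
\langle\max(-t,0)\rangle<\tfrac1{1152},\\
\langle(1+t)^{-1}\rangle<0.6548,\qquad
\langle(1+t)^{-3}\rangle<0.3121 .
\end{gather*}

With the center of mass removed, the kinetic energy density is
$\eta(|\nabla_1\Psi|^2+|\nabla_2\Psi|^2+\nabla_1\Psi\cdot\nabla_2\Psi)$. In
our coordinates it becomes $\eta y^2$ times
\begin{align*}
&\tfrac14(2\chi-t)F_\xi^2+(2\chi+t)F_\delta^2
+(1-t^2)(2\chi+t)F_t^2\\
&\quad-2\sinh\delta\,F_\xi F_\delta-(1-t^2)F_\xi F_t+4\chi F^2 ,
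\end{align*}
where subscripts denote derivatives. The last term is the cost of making the
spins follow the bonds. Under the extra weight $y^2$, the ratio
$F_\xi/F=56y-53$ has mean $-2$ and mean square $59/2$. Integration by parts
then turns the two mixed terms into $-2\langle\chi\rangle$ and
$2\langle t\rangle$. The remaining integrals are
\begin{align*}
h_0&=\langle(h'/h)^2\rangle=3.9184,\\
h_1&=\langle\chi\,(h'/h)^2\rangle=4.3967,\\
g_0&=\langle(1-t^2)(g'/g)^2\rangle=137/72,\\
g_1&=\langle t(1-t^2)(g'/g)^2\rangle=2/45 .
\end{align*}
Collecting terms, we find
\begin{equation}
\begin{split}
\frac{\langle T\rangle}{\eta\langle y^2\rangle}
={}&\tfrac{59}8\langle2\chi-t\rangle+2h_1+\langle t\rangle h_0
+2\langle\chi\rangle g_0+g_1\\
&+2\langle\chi+t\rangle=29.257 .
\end{split}
\label{kinetic}
\end{equation}

For the potential energy we need the matrices $M_1$, $M_2$, $M_3$ of the
three sides. Let $\zeta=(1-t^2)/[2(\chi+t)]$. By the law of sines, the base
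angles at atoms 1 and 2 have squared sines $\zeta e^{-\delta}$ and
$\zeta e^{\delta}$, and the product of their cosines is $\zeta+t$. Hence
\begin{align*}
\bm n_1\cdot M_1\bm n_2&=2t\,r_1^{-3},\qquad
\bm n_1\cdot M_3\bm n_2=(2t+3\zeta)\,r_3^{-3},\\
\bm n_2\cdot M_1M_3\bm n_2&=(6t^2-2+9t\zeta+3\zeta e^\delta)\,(r_1r_3)^{-3}.
\end{align*}
The first-order energy is
\begin{equation}
\begin{split}
\psi^\dagger H_1\psi&=-uy^3\left[\tfrac83\alpha\beta\cosh\tfrac32\delta
+\tfrac23\beta^2\varphi\right],\\
\varphi&=t\,(2t+3\zeta)\,[2(\chi+t)]^{-3/2}.
\end{split}
\label{first}
\end{equation}
For $t\geqslant0$, the inequality $\chi+t\leqslant\chi(1+t)$ gives
\[
\varphi\geqslant\chi^{-5/2}\,\frac{t\,(3+t)}{2(2+2t)^{3/2}}
\geqslant\chi^{-5/2}\,\frac{t(3-t)}8 .
\]
The second step replaces the convex function $(3+t)(1+t)^{-3/2}$ by its
tangent at $t=1$. For $-\frac15\leqslant t<0$ we have
$2t+3\zeta\leqslant\frac32$ and $[2(\chi+t)]^{-3/2}<\frac12$, so that
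$\varphi\geqslant t$. Jensen's inequality now yields
\[
\langle\varphi\rangle\geqslant\tfrac18\langle\chi\rangle^{-5/2}
\langle3t-t^2\rangle-\tfrac1{1152}>0.1516 .
\]

In second order we drop the negative part of Eq.~(\ref{return}) for the
third side, and use $r_3^{-2}\leqslant y^2/(2+2t)$. This leaves
\begin{equation}
\begin{split}
\psi^\dagger H_2\psi\leqslant y^6\Big[&2(\alpha^2+\beta^2)B\cosh3\delta
+\tfrac83\beta^2w_2\left(t^2-\tfrac13\right)\\
&+\tfrac12\beta^2w_+(1+t)^{-3}\Big]+Z .
\end{split}
\label{second}
\end{equation}
The term $Z$ comes from the paths $0\to1\to2$ and $0\to2\to1$ and their
reverses. Equation~(\ref{three}) gives
\begin{align*}
Z=\tfrac43\alpha\beta\,y^3r_3^{-3}\Big[&\left(3Bt^2-2w_++\tfrac92Bt\zeta\right)
\cosh\tfrac32\delta\\
&+3w_+\zeta\cosh\tfrac12\delta\Big].
\end{align*}
We replace $\cosh\frac12\delta$ by the larger $\cosh\frac32\delta$. The
coefficient of $\zeta$ is then positive for $t\geqslant-\frac15$, so we may
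also replace $\zeta$ by $(1-t)/2$. The bracket is thus at most
$p(t)\cosh\frac32\delta$, with
\[
p(t)=1031.5\,t^2+1739.4\,t-451.7 .
\]
This polynomial is negative for $-\frac15\leqslant t\leqslant0$. It is
always smaller than $300\,t(2+6t)$, since the difference has a negative
discriminant. Moreover $(2+2t)^{3/2}\geqslant2+6t$ by convexity. Therefore
\begin{equation}
Z\leqslant400\,\alpha\beta\,y^6\cosh\tfrac32\delta\;\max(t,0).
\label{Z}
\end{equation}

\begin{table}[t]
\caption{\footnotesize Contributions to the energy, in MHz, for the trimer
state (\ref{trial}) and for a dimer state of the same form. The first total
is a variational upper bound for $H$. The rows below it are perturbative
estimates, except for the last, which is the multichannel result of
Ref.~\cite{Venturi}.}
\begin{ruledtabular}
\begin{tabular}{lrr}
 & Dimer, $J=1$ & Trimer, $J=0$\\
\hline
$T$ & 366.8 & 531.1\\
$H_1$, bonds & $-3311.9$ & $-3886.2$\\
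$H_1$, third side & & $\leqslant-111.5$\\
$H_2$, bonds & 1451.9 & 1551.9\\
$H_2$, through the apex & & 25.4\\
$H_2$, third side & & $\leqslant23.7$\\
$H_2$, term $Z$ & & $\leqslant51.1$\\
Total for $H$ & $-1493.2$ & $\leqslant-1814.5$\\
\hline
$H_3$ & 152.7 & 205.7\\
$H_4$ & $-64.2$ & $-69.2$\\
Total to fourth order & $-1405$ & $-1678$\\
Multichannel & $-1418.1$ &
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

The averages of Eqs.~(\ref{kinetic})--(\ref{Z}) are listed in
Table~\ref{tab}. Their sum is below $-1810$, with room for rounding errors.
Rotating states are obtained by multiplying $\Psi$ by a spherical harmonic
$Y_{JM}$ of the direction of the third side. For even $J$ the product is
still symmetric in atoms 1 and 2. Its energy does not depend on $M$, so we
may average over $M$. Because $\sum_M|Y_{JM}|^2$ is constant, the
distribution of shapes is unchanged and the mixed gradient terms cancel. The
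only addition to the energy is
\[
J(J+1)\,\eta\langle r_3^{-2}\rangle\leqslant5.95\,J(J+1).
\]
For $J\leqslant6$ the total stays below $E_{\rm th}$. The variational
principle, applied at each $J$, completes the proof of Eq.~(\ref{main}).

We now estimate how far the real atoms depart from Eq.~(\ref{H}). The main
corrections are of third and fourth order in $V$. In these we use a single
splitting $\Delta=31.4$ GHz, the weighted mean that reproduces $B$. We also
omit the third side, which accounts for only 3\% of $\langle H_1\rangle$ and
5\% of $\langle H_2\rangle$ in Table~\ref{tab}. With $V_k=PV^kP$, Hermitian
degenerate perturbation theory \cite{Cloizeaux} gives
\begin{align*}
\Delta^2H_3={}&V_3-\tfrac32\{V_1,V_2\}+2V_1^3,\\
\Delta^3H_4={}&V_4-2\{V_1,V_3\}+3V_1V_2V_1+\tfrac32\{V_1^2,V_2\}\\
&-3V_1^4-2(V_2-V_1^2)^2 .
\end{align*}
Each $V_k$ is found from the $k$th power of the $9\times9$ matrix
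$(uM_{ab})$. An off-diagonal block acts on the spins as in $H_1$, and a
diagonal block is replaced by one third of its trace. Setting
$x_i=r_i^{-3}$ and $S=x_1^2+x_2^2$, we obtain
\begin{align*}
\frac{\Delta^2}{u^3}\psi^\dagger H_3\psi={}&\tfrac43\alpha\beta\,(x_1+x_2)
\left(\tfrac{10}9S-t^2x_1x_2\right),\\
\frac{\Delta^3}{u^4}\psi^\dagger H_4\psi={}&-\tfrac{98}{81}
\left[\alpha^2S^2+\beta^2(x_1^4+x_2^4)\right]\\
&-\alpha^2\left(\tfrac23+\tfrac{10}9t^2\right)x_1^2x_2^2\\
&+2\beta^2\left(\tfrac{163}{81}-\tfrac{23}{27}t^2\right)x_1^2x_2^2\\
&+2\beta^2\left(\tfrac{28}{81}-\tfrac{16}{27}t^2\right)x_1x_2S .
\end{align*}
By Eq.~(\ref{cosh}), these average to $2.710\,\langle y^9\rangle$ and
$-5.739\,\langle y^{12}\rangle$. The corresponding energies are given in
Table~\ref{tab}.

The procedure can be tested on the dimer, for which the two expressions
become $\frac{20}{27}r^{-9}$ and $-\frac{98}{81}r^{-12}$. We take
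$\bm\phi=\bm n\,n_z\,y^{53/2}e^{-26y}$ with $y=1/r$, so that
$\langle y^p\rangle=50\cdot51\cdots(49+p)/52^p$ and
$\langle T\rangle=17.25\,\eta\langle y^2\rangle$. The result, $-1405$ MHz,
is within 1\% of the multichannel value. Other effects are small.
Retardation lowers the dimer level by 7 MHz, and van der Waals forces shift
its well by 0.4 MHz \cite{Venturi}. The $2^3P_{1,2}$ admixture in the trimer
has a weight $\langle H_2\rangle/\Delta\simeq5\%$, and its variation with
the bonds adds a kinetic energy of order $0.05\times20\,\eta\simeq25$ MHz.

We thus estimate the energy of the trial state in real helium to be $-1.65$
GHz. Its uncertainty is about 0.07 GHz, the size of the last order retained.
This is roughly 230 MHz below the deepest dimer level. Closing the gap would
require corrections to $H$ of nearly 400 MHz, whereas we find about 160 MHz.
The true level is likely to be deeper, since Eq.~(\ref{trial}) uses only
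three of the 27 channels and has not been fully optimized. In this state the
bonds average about $230\;a_0$, the apex angle is near $125^\circ$, and the
end atoms are about $400\;a_0$ apart.

Like the dimers, the trimers are metastable once decay is allowed. The
operator for spontaneous emission is the atomic width $\Gamma$ times the
form of $H_1/u$ with every block $M_{ab}$, including $a=b$, replaced by the
unit matrix. For our state it gives
$\Gamma(1+\frac43\alpha\beta+\frac23\beta^2\langle t^2\rangle)=1.54\,\Gamma$.
This is a width of 2.5 MHz, far smaller than the binding. The trimer can
also predissociate to the $2^3P_{1,2}$ asymptotes, and its two $2^3S_1$
atoms can tunnel to short range, where they may ionize or relax. We have not
calculated these rates.

Finally, the trimers should be accessible to PA spectroscopy. Three
spin-polarized atoms colliding in the s-wave regime have $J=3$ and even
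parity, so the level of interest is the odd-parity $J=2$ state. We expect it
about 1.6 GHz or more to the red of the $2^3S_1-2^3P_0$ line, beyond the
last line of the dimer series. The need for a third atom reduces the rate by
roughly the density times the molecular volume. This factor is of order
$10^{-4}$ at $10^{13}$ cm$^{-3}$, so triply occupied sites of an optical
lattice may be preferable to a bulk gas. Because the binding depends only on
$C_3$, the fine structure and the mass, a full multichannel calculation
could sharpen the present estimate with no adjustable parameter.

\end{document}
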